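# A short proof of the Piterman–Welker theorem on unitary frame complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piterman and Welker proved that the complex of orthogonal frames of an $n$-dimensional unitary space over $\mathbb F_{q^2}$ has no reduced rational homology below degree $n-2$ when $n<q+1$. We give a self-contained proof of about one page, which does not compute the spectrum of the orthogonality graph. We show that the bound $n<q+1$ is sharp for every $q$. We also give short, computer-free proofs of their three companion theorems on connectivity, eigenvalues and fundamental groups.

## 1. Introduction

Let $K$ be a field with an automorphism $a\mapsto\bar a$ of order 2 and fixed field $K_0$. Let $V$ be a *unitary space* of dimension $n\ge2$ over $K$. This means that $V$ carries a non-degenerate Hermitian form $(\cdot,\cdot)$, linear in the first variable. Put $h(v)=(v,v)$.

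*Points* and *planes* are subspaces of dimension 1 and 2. A *vertex* is a non-isotropic point, and a *$k$-frame* is a set of $k$ pairwise orthogonal vertices. The frames form a simplicial complex $\mathcal F(V)$, whose 1-skeleton is the orthogonality graph $\mathcal G(V)$. If $\sigma$ is a $k$-frame, then $\sigma^\perp$ is a unitary space of dimension $n-k$.

Let $\widehat{\mathcal F}(V)$ be the poset of non-empty frames of size different from $n-1$. This is the definition in [PW, §2]; the "$n-2$" in the introduction of [PW] is a misprint.

The principal result of Piterman and Welker is the following.

**Theorem A** ([PW, Theorem 1.4]). *Let $K=\mathbb F_{q^2}$, let $n<q+1$, and let $\Bbbk$ be a field of characteristic 0. Then $\widetilde H_i(\mathcal F(V);\Bbbk)=0$ for $0\le i\le n-3$, and $\widehat{\mathcal F}(V)$ is Cohen–Macaulay over $\Bbbk$.*

### Previous work

The proof in [PW, §§3, 5, 6] has four steps:

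1. Count the walks of length at most 4 between two vertices, in each of four relative positions.
2. Deduce when $\mathcal G(V)$ is connected.
3. Verify a quartic identity for the adjacency matrix and obtain its spectrum.
4. Apply Garland's vanishing theorem [G, BS].

Adriaensen and De Boeck [AD] later obtained the spectrum from the eigenvalues of association schemes. Piterman [P] followed the same plan as [PW] for symplectic spaces. I know of no proof of Theorem A in the literature that avoids the exact spectrum.

In the other direction, $\widehat{\mathcal F}(V)$ was known not to be Cohen–Macaulay for $n\ge q^2-q+1$, and for $(n,q)=(4,3)$ by computer [PW, §§4, 7]. Babson and Welker [BW, §2] suggested using the action of the unitary group to study the range where $q$ is small compared with $n$.

### What is new

**A short proof of Theorem A (§2).** We put the isotropic points back. On all points, the orthogonality matrix is a scalar multiple of an isometry on functions of sum zero. Summing the cocycle identity and applying the triangle inequality then gives the theorem. Steps 1–3 are not needed, and step 4 is replaced by a direct argument with no case distinctions. Section 2 is independent of the rest of the paper.

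Both ingredients have classical sources. Passing to all points is the device used by Alon and Krivelevich [AK] to bound eigenvalues of orthogonality graphs; see also [BIP]. Restricting a harmonic cochain to links is Garland's idea [G]. What we observe is that this soft estimate loses nothing here.

**Sharpness (§4).** The following result appears to be new for $q\ge4$.

**Theorem B.** *Let $K=\mathbb F_{q^2}$ and let $\Bbbk$ be any field. If $n=q+1$, then $\widetilde H_{n-3}(\mathcal F(V);\Bbbk)\ne0$. If $n\ge q+1$, then $\widehat{\mathcal F}(V)$ is not Cohen–Macaulay over $\Bbbk$.*

**The companion theorems (§§5–7).** We reprove Theorems 1.1, 1.3 and 1.2 of [PW] in full, as Theorems C, D and E. The two cases that relied on machine computation are done by hand.

No result of [PW] is used. Beyond standard linear algebra and topology, we quote only Żuk's criterion for property (T). It is used only in Theorem E(iv), as it is in [PW].

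## 2. Proof of Theorem A

Let $K=\mathbb F_{q^2}$. The norm $K^\times\to\mathbb F_q^\times$ is onto, with fibres of size $q+1$. In particular, unitary spaces have orthonormal bases.

Let $N_r$ be the number of vertices in dimension $r$. Those with first coordinate 0 number $N_{r-1}$. Among the $q^{2r-2}$ points with coordinates $(1,w)$, the isotropic ones are the $(q+1)N_{r-1}$ with $h(w)=-1$. Thus $N_r=q^{2r-2}-qN_{r-1}$ and $N_0=0$, which gives

$$N_r=q^{r-1}\,\frac{q^r-(-1)^r}{q+1}.\tag{1}$$

We write $J$ for an all-ones matrix and $\|\cdot\|$ for the $\ell^2$-norm.

**Lemma 1.** *Let $W$ be a unitary space of dimension $m\ge2$. Let $M$ be the matrix indexed by all points of $W$, with $M_{xy}=1$ if $x\perp y$ and $M_{xy}=0$ otherwise. Then $M^2=q^{2m-4}I+cJ$ for some $c$. Hence $\|Mg\|=q^{m-2}\|g\|$ whenever $\sum_x g(x)=0$.*

*Proof.* The entry $(M^2)_{xy}$ counts the points of $(x+y)^\perp$. This space has dimension $m-1$ if $x=y$ and $m-2$ otherwise. The two counts differ by $|K|^{m-2}$. The last assertion follows because $M$ is symmetric. ∎

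Identify the complex chains of degree $k-1$ of $\mathcal F(V)$ with the alternating functions on ordered $k$-frames. The boundary and coboundary are

$$\partial f(x_2,\dots,x_k)=\sum_y f(y,x_2,\dots,x_k),\qquad \delta f(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^if(x_0,\dots,\widehat{x_i},\dots,x_k).$$

Call $f$ *harmonic* if $\partial f=0$ and $\delta f=0$. This says that $f$ is a cycle orthogonal to all boundaries. So the harmonic functions form a space isomorphic to $\widetilde H_{k-1}(\mathcal F(V);\mathbb C)$.

**Proposition 2.** *Let $n=k+r$ with $k,r\ge1$. If $\widetilde H_{k-1}(\mathcal F(V);\mathbb C)\ne0$, then*

$$k\ge\frac{q^r-(-1)^r}{q+1}.$$

*Proof.* Let $f\neq0$ be harmonic. For every ordered frame $(y,x_1,\dots,x_k)$, the equation $\delta f=0$ reads

$$f(x_1,\dots,x_k)=\sum_{i=1}^k f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_k).$$

Sum this over the $N_r$ vertices $y$ orthogonal to $x_1,\dots,x_k$. We get

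$$N_r\,f=f_1+\dots+f_k,$$

where $f_i$ is the sum over $y$ of the $i$-th term.

Fix $i$ and the vertices $x_j$ with $j\ne i$. Their orthogonal complement $W$ has dimension $r+1$. Define $g(y)=f(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_k)$ on the vertices of $W$, and $g=0$ on its isotropic points. Then $\sum g=0$ because $\partial f=0$, and $f_i(x_1,\dots,x_k)=(Mg)(x_i)$. By Lemma 1,

$$\sum_{x_i}|f_i(x_1,\dots,x_k)|^2\le\|Mg\|^2=q^{2r-2}\sum_{x_i}|f(x_1,\dots,x_k)|^2 .$$

Summing over the other $x_j$ gives $\|f_i\|\le q^{r-1}\|f\|$. The triangle inequality yields $N_r\le kq^{r-1}$, which by (1) is the claim. ∎

*Proof of Theorem A.* If $1\le k\le n-2$, then $r\ge2$, so

$$\frac{q^r-(-1)^r}{q+1}\ge q-1>n-2\ge k.$$

By Proposition 2, $\widetilde H_{k-1}$ vanishes over $\mathbb C$, and hence over every field of characteristic 0.

Send each $(n-1)$-frame to the unique $n$-frame containing it, and fix all other non-empty frames. This is a closure operator on the face poset. It therefore gives a deformation retraction of the barycentric subdivision of $\mathcal F(V)$ onto $\widehat{\mathcal F}(V)$ [B, Corollary 10.12]. The latter poset is pure of dimension $n-2$.

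The Cohen–Macaulay property means that, after adjoining a bottom $\emptyset$ and a top, every open interval has reduced homology only in its top dimension. If $|\sigma|\le n-2$, the interval from $\sigma$ to the top is $\widehat{\mathcal F}(\sigma^\perp)$, to which the vanishing just proved applies. Every other interval is empty or is the face poset of a skeleton of a simplex, so it also has the required property. ∎

## 3. Some linear algebra

The remaining sections use the following facts, which hold for any $K$. We often use the same letter for a point and a generator of it.

**Lemma 3.**

(a) *If $h(u)=0$ and $(u,v)=1$, then $h(v+tu)$ takes every value in $K_0$ as $t$ runs over $K$.*

(b) *If $U\le V$ is non-degenerate of dimension $m\ge3$ and $v\in V$, then $U\cap v^\perp$ contains a vertex.*

(c) *If $K=\mathbb F_4$, a non-degenerate plane has exactly two vertices, and they are orthogonal. Otherwise it has more than two vertices.*

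(d) *Two distinct vertices span a degenerate plane if and only if they have generators $x$ and $x+u$ with $u\ne0$ isotropic and $u\perp x$. The plane and its orthogonal complement then both have radical $\langle u\rangle$.*

*Proof.* (a) We have $h(v+tu)=h(v)+t+\bar t$, and the trace $K\to K_0$ is onto.

(b) By (a), a subspace of $U$ without vertices is totally isotropic. Its dimension is therefore at most $m/2<m-1$.

(c) Over $\mathbb F_4$ every non-zero scalar has norm 1. So the Gram determinant $1-(x,y)\overline{(x,y)}$ of two vertices vanishes unless $x\perp y$. Now let $K\ne\mathbb F_4$. If the plane has no isotropic point, all its points are vertices. Otherwise the formula in (a) gives $|K_0|(|K_0|-1)>2$ vertices.

(d) A degenerate plane containing a vertex $x$ has a one-dimensional radical, and each of its other vertices is spanned by some $x+u$ with $u\neq0$ in the radical. The converse is clear. A subspace $S$ and its complement $S^\perp$ have the same radical $S\cap S^\perp$. ∎

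## 4. Proof of Theorem B

Let $n=q+1$. Choose pairwise orthogonal vectors $v_1,\dots,v_{q-1}$ such that the $h(v_i)$ are the $q-1$ elements of $\mathbb F_q^\times$. They define an ordered frame $\sigma$. Choose an isotropic vector $u\ne0$ in the plane $\sigma^\perp$, and put

$$v=v_1+\dots+v_{q-1}+u.$$

Let $\Gamma$ be the group of isometries fixing $v$. For a vertex $y$, let $v_y$ be the orthogonal projection of $v$ to $y$, and call $h(v_y)$ the *label* of $y$. Labels are $\Gamma$-invariant, and $y$ has label 0 exactly when $y\perp v$.

Let $\zeta$ generate the group of scalars of norm 1, which has order $q+1$. Define a character of $\Gamma$ by $\chi(g)=e^{4\pi ij/(q+1)}$ when $\det g=\zeta^j$. Then $\chi(g)=1$ if $\det g=\pm1$, and $\chi(g)\ne1$ if $\det g=\zeta$. Consider the chain

$$f=\sum_{g\in\Gamma}\chi(g)^{-1}\,g[\sigma],$$

where $[\sigma]$ is the oriented simplex.

*The chain $f$ is non-zero.* Suppose that $g\in\Gamma$ permutes the members of $\sigma$. Their labels are distinct, so $g$ fixes each member, hence each $v_i$, hence $u$. An isometry of the plane $\sigma^\perp$ fixing $u$ also acts trivially on $\sigma^\perp/\langle u\rangle$, because it preserves $(\cdot,u)$. So $\det g=1$, and every such $g$ contributes $+1$ to the coefficient of $[\sigma]$.

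*The chain $f$ is harmonic.* Let $\phi$ be $\partial f$ or $\delta f$, so that $g\phi=\chi(g)\phi$ for $g\in\Gamma$. Then $\phi$ vanishes at an ordered frame $\tau$ in each of the following cases.

1. Some vertex $y\perp v$ belongs to $\tau$ or lies in $\tau^\perp$. The isometry acting as $\zeta$ on $y$ and trivially on $y^\perp$ lies in $\Gamma$, fixes $\tau$, and has $\chi\ne1$.
2. Two members $y,z$ of $\tau$ have the same non-zero label. The isometry exchanging $v_y$ and $v_z$ and acting trivially on $(y+z)^\perp$ lies in $\Gamma$, reverses the orientation of $\tau$, and has $\chi=1$.

A $(q-2)$-frame has a 3-dimensional orthogonal complement, so it falls under case 1 by Lemma 3(b). A $q$-frame falls under case 1 or 2, since there are only $q-1$ non-zero labels. Thus $\partial f=0$ and $\delta f=0$.

It follows that $\widetilde H_{q-2}(\mathcal F(V))\ne0$ over $\mathbb C$, and hence over every field by universal coefficients.

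For any $n\ge q+1$, the poset $\widehat{\mathcal F}(V)$ has an upper interval $\widehat{\mathcal F}(U)$ with $\dim U=q+1$. This interval has dimension $q-1$ and non-zero homology in degree $q-2$. So $\widehat{\mathcal F}(V)$ is not Cohen–Macaulay. ∎

## 5. Connectivity

**Theorem C** ([PW, Theorem 1.1]). *For any $K$, the graph $\mathcal G(V)$, or equivalently the complex $\mathcal F(V)$, is connected exactly in the following cases:*

- *$n=2$ and $K=\mathbb F_4$. The diameter is 1.*
- *$n=3$ and $K\ne\mathbb F_4$. The diameter is 3 if $V$ has a non-zero isotropic vector, and 2 otherwise.*
- *$n\ge4$. The diameter is 2.*

*Proof.* For $n=2$ the graph is a perfect matching, and Lemma 3(c) gives the result.

For $n\ge3$ the graph is not complete. Indeed, for an orthogonal basis $(e_i)$, one of $e_1+e_2$ and $e_1+e_2+e_3$ is non-isotropic, and neither is orthogonal to $e_1$.

For $n\ge4$, any two vertices $x,y$ have a common neighbour, by Lemma 3(b) with $U=x^\perp$.

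Let $n=3$. Two distinct vertices have a common neighbour exactly when they span a non-degenerate plane. If $K=\mathbb F_4$, they are then adjacent by Lemma 3(c). So $\mathcal G(V)$ is a disjoint union of $N_3/3=4$ triangles.

Suppose that $K\ne\mathbb F_4$. If $V$ has no non-zero isotropic vector, all planes are non-degenerate and the diameter is 2. Otherwise, by Lemma 3(b) and (d), there are pairs of vertices spanning a degenerate plane. Any such pair has the form $x$, $y=x+u$ and has distance at least 3.

Since $|K_0|\ge3$, Lemma 3(a) gives $z\in x^\perp$ with $(u,z)=1$ and $h(z)\notin\{0,h(x)^{-1}\}$. The Gram determinant of $y,z$ is $h(x)h(z)-1\ne0$. So $y$ and $z$ have a common neighbour, and the distance from $x$ to $y$ is 3. ∎

## 6. The spectrum

**Theorem D** ([PW, Theorem 1.3]). *Let $K=\mathbb F_{q^2}$ and put*

$$\mu_1=N_{n-1},\qquad \mu_2=q^{n-2},\qquad \mu_3=(-1)^nq^{n-3},\qquad \mu_4=-q^{n-2}.$$

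*The eigenvalues of the adjacency matrix $A$ of $\mathcal G(V)$ are:*

- *$\mu_1,\mu_4$ if $n=2$;*
- *$\mu_1,\mu_2,\mu_3,\mu_4$ if $n\ge3$ and $q>2$;*
- *$\mu_1,\mu_3$ if $n=3$ and $q=2$;*
- *$\mu_1,\mu_3,(-1)^n\mu_4$ if $n>3$ and $q=2$.*

*Proof.* For $n=2$ the graph is a perfect matching, with eigenvalues $\pm1$. Let $n\ge3$ and put $t=(-q)^{n-3}$, so that $\mu_3=-t$ and $\{\mu_2,\mu_4\}=\{\pm qt\}$. The graph is regular of degree $\mu_1$, so it remains to study $A$ on functions of sum zero.

By (1), the number of vertices orthogonal to a plane with $j$-dimensional radical is

$$q^{2j}N_{n-2-j}=\nu_j,\qquad\text{where }\ \nu_j:=\frac{qt^2+(-q)^jt}{q+1}.$$

Similarly, an isotropic point is orthogonal to $q^2\nu_0$ vertices. List the vertices before the isotropic points, and write the matrix of Lemma 1 as

$$M=\begin{pmatrix}A&B\\B^{T}&C\end{pmatrix}.$$

The entry of $B^TB$ at two isotropic points is $q^2\nu_0$ if they are equal, $\nu_2$ if they are distinct and orthogonal, and $\nu_0$ otherwise. Since $C$ has ones on the diagonal,

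$$B^TB=\nu_0J+(\nu_2-\nu_0)C+(q^2\nu_0-\nu_2)I=\nu_0J+(q-1)t\,(C+qtI).\tag{2}$$

Let $Ag=\lambda g$ with $g\ne0$ of sum zero, and put $w=B^Tg$. Then $w$ has sum zero, because $B$ has constant row sums. Lemma 1, applied to $g$ extended by zero, gives

$$Bw=(q^2t^2-\lambda^2)g,\qquad Cw=-\lambda w.$$

If $\lambda\ne\pm qt$, then $w\ne0$. Applying (2) to $w$ gives $q^2t^2-\lambda^2=(q-1)t(qt-\lambda)$, so $\lambda=-t$. Thus $\lambda\in\{qt,-qt,-t\}$.

It remains to see which values occur. The entry of $A^2$ at two distinct vertices is $\nu_0$ if they span a non-degenerate plane, and $\nu_1=\nu_0-t$ otherwise.

Let $q>2$. By Lemma 3(c) and (d), both entries occur at non-adjacent pairs. So no product $(A-\alpha I)(A-\beta I)$ is a multiple of $J$. Hence $A$ has at least three eigenvalues on functions of sum zero, and all three candidates occur.

Let $q=2$. By Lemma 3(c), distinct non-adjacent vertices span a degenerate plane. Since $N_{n-1}-\nu_1=2t^2$, we get $A^2=\nu_1J+tA+2t^2I$. So $\lambda\in\{-t,2t\}$. Both values occur, because $A$ is not a linear combination of $I$ and $J$. Finally, $2t=(-1)^n\mu_4$, which equals $\mu_1$ when $n=3$. ∎

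## 7. The fundamental group

**Theorem E** ([PW, Theorem 1.2]).

(i) *If $n\ge5$ and $(n,K)\ne(6,\mathbb F_4)$, then $\mathcal F(V)$ is simply connected.*

(ii) *If $(n,K)=(6,\mathbb F_4)$, then $\pi_1\mathcal F(V)\cong C_2\times C_2$.*

(iii) *If $(n,K)=(4,\mathbb F_4)$, then $\mathcal F(V)$ is homotopy equivalent to a wedge of 81 circles. If $(n,K)=(4,\mathbb F_9)$, its integral homology is non-zero in degrees 1 and 2. In neither case is it simply connected.*

(iv) *If $n=4$ and $K=\mathbb F_{q^2}$ with $q\ge4$, then $\pi_1\mathcal F(V)$ has property (T). In particular, it has finite abelianization and is not a non-trivial free group.*

(v) *If $n=3$, then $\mathcal F(V)$ is homotopy equivalent to a non-trivial wedge of circles if $K\ne\mathbb F_4$, and of 0-spheres if $K=\mathbb F_4$.*

Our proof of (i) streamlines the treatment of quadrangles and pentagons in [PW, §4].

### Generators for $n\ge5$

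We use one elementary homotopy, which passes across two triangles:

**(S)** If $a$ and $a'$ are adjacent common neighbours of $y$ and $z$, then the paths $y\,a\,z$ and $y\,a'\,z$ are homotopic.

Fix a base vertex $x$. Call a vertex *far* if it is neither equal nor adjacent to $x$. Let $L_y$ be the graph on the common neighbours of $x$ and $y$. For $a,b\in L_y$, let $[a,y,b]$ be the class of the loop $x\,a\,y\,b\,x$.

By Lemma 3(b), every edge $yz$ lies in a triangle $yaz$ with $a\perp x$. Replacing each edge $yz$ of a loop by $y\,a\,x\,a\,z$ shows that the classes $[a,y,b]$ generate $\pi_1$. We need only far $y$, since otherwise the loop lies in the star of $x$. By (S), $[a,y,b]$ depends only on $y$ and the components of $a$ and $b$ in $L_y$. It is trivial if these components coincide.

For far $y$, let $Q_y$ be the quotient of $\langle x,y\rangle^\perp$ by its radical. It is a unitary space of dimension $n-2$ or $n-3$. If $K=\mathbb F_4$, the dimension is $n-3$, by Lemma 3(c) and (d). Adjacency in $L_y$ can be read in $Q_y$, and vertices with the same image have a common neighbour because $\dim Q_y\ge2$. So the components of $L_y$ correspond to those of $\mathcal G(Q_y)$.

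### Proof of (i)

By Theorem C, $L_y$ is connected unless $K\ne\mathbb F_4$ and $\dim Q_y=2$, which forces $n=5$. In that case, let $a,b$ lie in different components. Their images span $Q_y$, so $\langle a,b\rangle$ is non-degenerate. By Theorem C, $x$ and $y$ are joined by a path in the 3-dimensional space $\langle a,b\rangle^\perp$. By (S), the path $a\,y\,b$ is homotopic to $a\,x\,b$. So $[a,y,b]=1$. ∎

### Proof of (ii)

Let $Q$ be a 3-dimensional unitary space over $\mathbb F_4$ with a non-zero alternating trilinear form $\Delta$. For vertices $a,b$, put $c(a,b)=\Delta(b_1,b_2,b_3)$, where the $b_i$ are the components of a generator of $b$ along the unique 3-frame containing $a$. Neither the ordering nor the generator matters, since $-1=1$ and all non-zero cubes equal 1.

**Lemma 4.** *The four 3-frames of $Q$ can be labelled $E_\lambda$, $\lambda\in\mathbb F_4$, so that $c(a,b)=\lambda+\mu$ for $a\in E_\lambda$ and $b\in E_\mu$.*

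*Proof.* Take orthonormal coordinates in which $\Delta=\det$. Let $E_\lambda$ be the set of vertices whose coordinates have product $\lambda$. Then $E_0$ is the coordinate frame, and the claim is clear for $\lambda=0$.

For $\lambda\ne0$, the set $E_\lambda$ is given by the vectors $(\lambda,\omega,\omega^2)$ with $\omega\in\mathbb F_4^\times$. They form an orthonormal basis of determinant $\lambda$. For $b=(\beta_1,\beta_2,\beta_3)\in E_\mu$ we get

$$c(a,b)=\lambda\prod_\omega(\bar\lambda\beta_1+\omega^2\beta_2+\omega\beta_3)=\lambda(\beta_1^3+\beta_2^3+\beta_3^3+\bar\lambda\beta_1\beta_2\beta_3)=\lambda+\mu.\qquad∎$$

Now let $(n,K)=(6,\mathbb F_4)$. Fix a generator of $x$ and a determinant form on the 5-dimensional space $W=x^\perp$. The far vertices are the $y=x+u$ with $u\in W$ non-zero and isotropic. Two of them, $x+u$ and $x+u'$, are adjacent exactly when $(u,u')=1$.

Give $Q_y=(W\cap u^\perp)/\langle u\rangle$ the form $\Delta_y=\det(u,u',\cdot,\cdot,\cdot)$, where $u'\in W$ is any vector with $(u,u')=1$. The choice of $u'$ does not matter, since $\dim(W\cap u^\perp)=4$. Lemma 4 gives a function $c_y\colon L_y\times L_y\to\mathbb F_4$ with the following properties.

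- **(P1)** We have $c_y(a,b)+c_y(b,b')=c_y(a,b')$, and $c_y(a,\cdot)$ induces a bijection from the components of $L_y$ to $\mathbb F_4$.
- **(P2)** If $y,z$ are adjacent far vertices, then $L_y\cap L_z$ meets every component of $L_y$, and $c_y=c_z$ on $L_y\cap L_z$.

To see (P2), write $y=x+u$ and $z=x+u'$. The space $W\cap\langle u,u'\rangle^\perp$ maps isometrically onto both $Q_y$ and $Q_z$. The forms $\Delta_y$ and $\Delta_z$ agree on it because the characteristic is 2.

*A surjection $(\mathbb F_4,+)\to\pi_1$.* For $y$ far and $a\in L_y$, put $g_\lambda(a,y)=[a,y,b]$, where $c_y(a,b)=\lambda$. We show that this depends only on $\lambda$.

By (P2) and (S), it does not change when $y$ is replaced by an adjacent far vertex orthogonal to $a$. The far vertices orthogonal to $a$ correspond to the non-zero isotropic vectors of the 4-dimensional space $U=\langle x,a\rangle^\perp$.

Given two independent such vectors $u_1,u_2$, choose $w\in U$ with $(u_1,w)=(u_2,w)=1$. We can make $w$ isotropic without changing these products. If $u_1\perp u_2$, add a multiple of $u_1$, using Lemma 3(a). Otherwise, change the component of $w$ in the non-degenerate plane $U\cap\langle u_1,u_2\rangle^\perp$. So $x+u_1$ and $x+u_2$ have the common far neighbour $x+w$. Two proportional isotropic vectors are both independent of a third. Hence $g_\lambda(a,y)$ does not depend on $y$.

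Two adjacent vertices $a,a'$ of $W$ lie in a common $L_y$ with $y$ far, because $\langle x,a,a'\rangle^\perp$ has non-zero isotropic vectors. They then give the same class $g_\lambda$. Since $\mathcal G(W)$ is connected, $g_\lambda$ does not depend on $a$ either.

The identity $[a,y,b][b,y,b']=[a,y,b']$ now gives $g_\lambda g_\mu=g_{\lambda+\mu}$. Every generator is some $g_\lambda$, so $\lambda\mapsto g_\lambda$ is a surjective homomorphism.

*Injectivity.* Choose $a_y\in L_y$ for each far $y$. Define an $\mathbb F_4$-valued function $\gamma$ on edges as follows.

- If the edge has no far end, put $\gamma=0$.
- If $y$ is far and $a\in L_y$, put $\gamma(ay)=c_y(a_y,a)$.
- If $y$ and $z$ are far, put $\gamma(yz)=\gamma(ay)+\gamma(az)$ for any $a\in L_y\cap L_z$. By (P1) and (P2), the choice of $a$ does not matter.

The sum of $\gamma$ around a triangle with at most two far vertices is zero by construction. Three pairwise adjacent far vertices have a common neighbour $a\perp x$ by Lemma 3(b). Using this $a$ for all three edges, each term occurs twice, so the sum is again zero. Thus $\gamma$ is a cocycle. Its value on $g_\lambda$ is $\lambda$, which proves injectivity. ∎

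### Proof of (iii)

Over $\mathbb F_4$, the complex has $N_4=40$ vertices and $N_4N_3N_2N_1/4!=40$ tetrahedra. By Lemma 3(c), each edge lies in exactly one tetrahedron. Retract each tetrahedron onto the four segments joining its centre to its vertices. The result is a connected graph with 80 nodes and 160 edges, which is homotopy equivalent to a wedge of 81 circles.

Over $\mathbb F_9$, Theorem B gives $H_1\ne0$. Since $(N_4,N_3,N_2,N_1)=(540,63,6,1)$, the reduced Euler characteristic is

$$-1+540-17010+34020-8505=9044>0.$$

The complex is connected and 3-dimensional, so $H_2\ne0$. ∎

### Proof of (iv)

We use Żuk's criterion [Z, BS]. Let $X$ be a finite connected 2-dimensional simplicial complex. Suppose that every vertex link is connected and that its normalized Laplacian has smallest positive eigenvalue greater than $1/2$. Then $\pi_1X$ has property (T).

Take $X$ to be the 2-skeleton of $\mathcal F(V)$. Each link is the orthogonality graph of a 3-dimensional space, so it is connected and regular of degree $q^2-q$. By Lemma 1, its adjacency eigenvalues on functions of sum zero are at most $q$. The relevant Laplace eigenvalue is therefore at least $1-\frac1{q-1}>\frac12$. ∎

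### Proof of (v)

Over $\mathbb F_4$, the complex consists of four disjoint triangles, as shown in §5. Otherwise, the retraction of §2, which works over any field, takes $\mathcal F(V)$ to the incidence graph of vertices and 3-frames. This graph is connected and has finite diameter by Theorem C. It has no leaves by Lemma 3(c), so it is not a tree. ∎
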